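\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\cong}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Lines and planes on intersections of two quadrics]%
{Lines and planes on intersections of two quadrics \\
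in nine and twelve variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove an unconditional local-global principle for lines on a
  smooth intersection of two quadrics in nine variables with
  irreducible discriminant, and for planes on a smooth intersection of
  two quadrics in twelve variables, over any number field. It requires
  the local lines or planes to satisfy an explicit splitting
  condition, which can always be met at the infinite places and at all
  but finitely many finite places. For $r$-planes in $3r+6$ variables
  with $r \geqslant 3$ the condition can be met everywhere, and we
  obtain the Hasse principle. The main new step removes the local
  obstructions at a rational point of an auxiliary variety, using a
  closed point of even degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X \subset \PP^{n-1}$ be a smooth intersection of two quadrics
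over a number field $k$. The $r$-planes contained in $X$ are
parametrised by a smooth projective variety $F_r(X)$ of dimension
$(r+1)(n-2r-3)$. We ask for which $n$ this variety satisfies the Hasse
principle.

For $r=0$ the Hasse principle was proved by Colliot-Th\'el\`ene,
Sansuc and Swinnerton-Dyer~\cite{CSS} when $n \geqslant 9$, by
Heath-Brown~\cite{HB} when $n=8$, and recently by Wei~\cite{Wei} when
$n=7$. For $n=6$ there are proofs by Wittenberg~\cite{Wi}, and by
Morgan and Skorobogatov~\cite{MS}, but both assume the finiteness of
Tate-Shafarevich groups, and the first also assumes Schinzel's
hypothesis. Salberger~\cite{Sal} settled the case where $n=6$ and $X$
contains a conic.

Browning, Chan and Rome~\cite{BCR} proved the Hasse principle for
lines when $n \geqslant 11$, and conditionally when $n \geqslant 8$.
They use the fact that the lines through a point $x \in X$ form an
intersection of two quadrics $X_x$ in $n-3$ variables. Each increase
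in $r$ thus costs three variables, and with Wei's theorem as input the
limit of this approach is $n=3r+7$. When $n=3r+6$ it leads to the
unsolved problem in six variables.

In this paper we treat the case $n=3r+6$ without any unproved
hypothesis. We call an $r$-plane on $X$ {\em split} if it contains an
$(r-1)$-plane for which the residual pencil in six variables has a
hyperbolic member. For example a split line lies on a quadric cone
contained in $X$. Our main result, Theorem~\ref{thm:main}, says that
{\em if $X$ contains a split $r$-plane over an extension of odd degree
of each completion of $k$, then $X$ contains an $r$-plane over $k$.}
When $r=1$ we also assume that the discriminant of the pencil is
irreducible.

If $r \geqslant 3$ then the local hypothesis is equivalent to the
existence of local $r$-planes, and so we get the Hasse principle. For
lines in nine variables and planes in twelve variables our result
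falls short of the full Hasse principle, since at finitely many finite
places we do not know whether the two local conditions are equivalent.
Proposition~\ref{prop:local} shows that they are in several cases. In
particular an intersection of two quadrics in $\PP^{11}$ contains a
rational plane if it contains a plane at each real place and a
$3$-plane at each finite place.

The proof reduces to the case of lines. Like Wei, we look for a conic
over an extension of odd degree, and then apply Salberger's theorem.
The conic is to lie on $X_x$, and we are free to vary $x$. The
obstruction to finding it is a Brauer class on a double cover $W$ of
$X \times \PP^1$. The singular quadrics in the pencil supply a point
$w_0$ of odd degree on $W$, but the Brauer class need not vanish
there, and we have no approximation theorem for $W$ with which to move
$w_0$. Instead we pass to a quartic field over which $X$ contains a
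line. Over this field $W$ contains a conic bundle. We use it to find a
closed point of even degree which, at each place where $w_0$ is
obstructed, has one conjugate very close to $w_0$ and all its other
conjugates unobstructed. On a suitable curve through both points the
two nearby obstructions cancel. A version of an argument of
Moret-Bailly~\cite{MB} then gives an unobstructed point of odd degree.

Section~\ref{sec:pencils} contains the geometry and the local theory.
Section~\ref{sec:odd} gives the cancellation argument, which has
nothing to do with quadrics. We combine the two in
Section~\ref{sec:main}.

All ground fields have characteristic $0$. We write
$X = \{G=H=0\} \subset \PP(V)$, where $\dim V = n$ and $G$ is
non-degenerate, and put
\[ Q_t = tG - H, \qquad \det Q_t = (\det G) f(t). \]
The smoothness of $X$ means that the monic polynomial $f$ is
square-free. We use the same letter for a quadratic form and its
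bilinear form, so that $G(x,x)=G(x)$, and we identify an $r$-plane
with the corresponding subspace of $V$. The hyperbolic plane is
denoted $\HH$, and a hyperbolic form is a sum of copies of $\HH$.

\section{Pencils of quadrics}
\label{sec:pencils}

After quoting some results in Section~\ref{sec:known}, we describe in
Section~\ref{sec:residual} the pencil that parametrises linear spaces
through a given one. Section~\ref{sec:nine} is specific to nine
variables, and introduces the variety $W$. In Section~\ref{sec:local}
we study split linear spaces over local fields.

\subsection{Some known results}
\label{sec:known}

By \cite{Reid} the variety $F_r(X)$ is smooth, and it is geometrically
irreducible if $n \geqslant 2r+4$. In that case, for any local field
$K$, every non-empty open subset of $F_r(X)(K)$ is Zariski dense. We
shall often use this to put a local $r$-plane in general position.

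\begin{Theorem}
\label{thm:known}
Let $X \subset \PP^{n-1}$ be a smooth intersection of two quadrics
over a field $k$.
\begin{enumerate}
\item If $X$ contains an $r$-plane over an extension of odd degree,
  then it contains an $r$-plane over $k$.
\item If $k$ is a number field and $n \geqslant 8$, then $X$ satisfies
  the Hasse principle and weak approximation.
\item If $k$ is a number field, $n=6$, and some member of the pencil
  is hyperbolic over $k$, then $X$ satisfies the Hasse principle.
\end{enumerate}
\end{Theorem}

\begin{proof}
  (i) By Amer's theorem~\cite{Amer}, $X$ contains an $r$-plane if and
  only if $Q_t$ has Witt index at least $r+1$ over $k(t)$. Now apply
  Springer's theorem. \\
  (ii) See \cite{CSS} and \cite{HB}. \\
  (iii) A plane in the hyperbolic quadric meets $X$ in a conic. If the
  conic is singular then it has a rational point. Otherwise this is
  Salberger's theorem~\cite{Sal}; see also \cite[Th\'eor\`eme~2.21]{CT}.
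\end{proof}

We use Hilbert's irreducibility theorem in the form due to
Ekedahl~\cite{Ek}. This says that for a generically finite cover, with
geometrically integral total space, of a smooth variety satisfying
weak approximation, the rational points with irreducible fibre are
dense at any finite set of places. The fibre may also be required to
stay irreducible over a given finite extension.

Finally we need Salberger's substitute for Schinzel's hypothesis.

\begin{Theorem}[{\cite[Theorem~3.1]{CSkS}}]
\label{thm:device}
Let $L'/L$ be a Galois extension of number fields, let
$P_1, \ldots, P_m \in L[t]$ be distinct monic irreducible polynomials,
and let $d > \sum \deg P_i$. Let $T$ be a sufficiently large finite
set of places of $L$. For $u \in T$ let $R_u \in L_u[t]$ be monic,
separable, of degree $d$, and prime to the $P_i$. Then there is a
monic irreducible $R \in L[t]$ of degree $d$, arbitrarily close to
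each $R_u$, with the following property. Put $F = L[t]/(R) = L(\tau)$.
For each $i$ there is a place $w_i$ of $F$ such that $\tau$ is
integral and $P_i(\tau)$ is a unit at every place $w \neq w_i$ whose
restriction to $L$ neither lies in $T$ nor splits completely in $L'$.
\end{Theorem}

\subsection{Residual pencils}
\label{sec:residual}

Let $\Pi \subset V$ be a subspace of dimension $m$ on which $G$ and
$H$ vanish. Let $T_\Pi$ be the space of vectors orthogonal to $\Pi$
for both forms, and put $V_\Pi = T_\Pi/\Pi$. The pencil descends to
$V_\Pi$. We have $\dim V_\Pi \geqslant n-3m$, and since $X$ is smooth
there is equality when $m=1$. For $x \in X$ we write
$X_x \subset \PP(V_x)$ for the base locus of the pencil on $V_x$. The
$r$-planes on $X$ through $x$ correspond to the $(r-1)$-planes on
$X_x$.

When $f(t) \neq 0$ we define $x \mapsto x^*$ and the quadratic form
$S_t$ by
\[ Q_t(x^*,-) = G(x,-), \qquad S_t(x) = Q_t(x^*). \]

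\begin{Lemma}
\label{lem:residual}
Suppose that $\dim V_\Pi = n-3m$.
\begin{enumerate}
\item There is a constant $c \neq 0$, independent of $t$, such that
  \[ \det (Q_t|V_\Pi) = (-1)^m c^2 \det (Q_t) \det (S_t|\Pi). \]
\item If $Q_t$ and $S_t|\Pi$ are non-degenerate then
  \[ Q_t \isom m \HH \perp (S_t|\Pi) \perp (Q_t|V_\Pi). \]
\end{enumerate}
\end{Lemma}

\begin{proof}
  (i) Let $x_1, \ldots, x_m$ be a basis for $\Pi$, and choose linear
  forms $\psi_i$ on $V$ with $\psi_i(x_j) = \delta_{ij}$. Then $V_\Pi$
  is isomorphic to the common kernel of the $3m$ independent forms
  $H(x_i,-)$, $G(x_i,-)$ and $\psi_i$. By Jacobi's formula for
  complementary minors, $\det(Q_t|V_\Pi)/\det Q_t$ is a constant square
  times the Gram determinant of these forms for $Q_t^{-1}$. Replacing
  $H(x_i,-)$ by $Q_t(x_i,-)$ does not change this determinant, and the
  Gram matrix becomes
  \[ \begin{pmatrix} 0 & 0 & I \\ 0 & S_t|\Pi & * \\ I & * & *
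     \end{pmatrix}. \]
  (ii) For the form $Q_t$, the subspace $\Pi^*$ is non-degenerate, $\Pi$
  is a totally isotropic subspace of $(\Pi^*)^\perp$, and
  $T_\Pi = (\Pi + \Pi^*)^\perp$.
\end{proof}

We put $D(x,t) = f(t) S_t(x)$. For $x \in X$ this is, up to a
constant, the discriminant of the pencil on $V_x$. We regard it as a
binary form of degree $n-3$, so that $X_x$ is a smooth complete
intersection if and only if $D(x,-)$ is square-free.

\begin{Lemma}
\label{lem:D}
Let $n \geqslant 6$. Then $D(x,-) \neq 0$ for all $x \in X$, and over
$\kbar$ the map $X \to \PP^{n-3}$ given by $x \mapsto D(x,-)$ is
surjective and Galois with group $(\Z/2\Z)^{n-1}$. Moreover $D$ is
irreducible over $\kbar(X)$.
\end{Lemma}

\begin{proof}
  Over $\kbar$ we may take $G = \sum u_i^2$ and
  $H = \sum \theta_i u_i^2$. Then
  \[ \frac{D(x,t)}{f(t)} = \sum_{i=1}^n \frac{u_i^2}{t - \theta_i}, \]
  and the equations for $X$ say exactly that $\deg D \leqslant n-3$.
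  The first statement follows by partial fractions. The generic form
  of degree $n-3$ has Galois group $S_{n-3}$. After an abelian
  extension its Galois group still contains $A_{n-3}$, which is
  transitive.
\end{proof}

\subsection{Pencils in nine variables}
\label{sec:nine}

In this section $n=9$. Multiplying both $G$ and $H$ by $\det G$, we
may assume that $\det G$ is a square. Then $Q_t|V_x$ has signed
discriminant $D(x,t)$. By Lemma~\ref{lem:residual} and Witt
cancellation, when $f(t) \neq 0$ we have
\begin{equation}
\label{eqn:hyp}
Q_t|V_x \isom 3\HH \iff \left\{ \begin{array}{l}
D(x,t) \text{ is a non-zero square, and} \\
Q_t \text{ has Witt index } 4. \end{array} \right.
\end{equation}

Let $\theta$ be a root of $f$, and let $e$ span the radical of
$Q_\theta$. Then $G(e) \neq 0$, and the decomposition
$V = \langle e \rangle \oplus e^\perp$ is orthogonal for the whole
pencil. The hyperplane section $X' = X \cap \PP(e^\perp)$ is a smooth
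intersection of two quadrics in $\PP^7$, defined over $k(\theta)$. The
form $Q_\theta|e^\perp$ has discriminant $\eps = f'(\theta)/G(e)$, and
\begin{equation}
\label{eqn:Dtheta}
D(x,\theta) = \eps \, G(e,x)^2.
\end{equation}

\begin{Lemma}
\label{lem:meet}
A general line on $X$, and a general plane on $X$, contains a point
$x \in X'$ with $X_x$ smooth.
\end{Lemma}

\begin{proof}
  We work over $\kbar$. By Lemma~\ref{lem:D} and~\eqref{eqn:Dtheta}
  there exists $x \in X'$ with $X_x$ smooth. Since $e \in T_x$, the
  linear form $G(e,-)$ is non-zero on $V_x$. The threefold $X_x$ spans
  $\PP(V_x)$ and is covered by lines. So there are a line and a plane
  on $X$ through $x$ that are not contained in $e^\perp$. Among the
  linear spaces not contained in $e^\perp$ the required property is
  open.
\end{proof}

\begin{Lemma}
\label{lem:integral}
For every $x \in X(\kbar)$ the scheme $X_x$ is an integral complete
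intersection. For a general line $\ell$ on $X$ through $x$, the form
$S_t|\ell$ is non-degenerate over $\kbar(t)$.
\end{Lemma}

\begin{proof}
  Every member of the pencil has rank at least $8$ on $V$, and so has
  rank at least $4$ on $V_x$. Since $D(x,-) \neq 0$ we may fix $t$
  with $f(t) D(x,t) \neq 0$. The homogeneous coordinate ring of the
  rank $6$ quadric $Q_t|V_x$ is factorial. The form $G$ is irreducible
  in this ring, as no member of the pencil has rank at most $2$. This
  proves the first statement.

  Define $A$ on $V_x$ by $Q_t(Ay,-) = G(y,-)$. If $Q_t(Ay)$ vanished
  on $X_x$ it would be a linear combination of $Q_t$ and $G$. Then $A$
  would satisfy a quadratic equation, and so have an eigenspace of
  dimension at least $3$, giving a member of the pencil of rank at
  most $3$. So $Q_t(Ay) \neq 0$ for general $y \in X_x$. Let
  $\ell = \langle x,y \rangle$. Since $Ay$ is represented by the
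  component of $y^*$ orthogonal to $x^*$, we have
  $S_t|\ell \isom \langle S_t(x), Q_t(Ay) \rangle$.
\end{proof}

Let $W$ be the normalisation of $X \times \PP^1$ in the extension
obtained by adjoining $z = \sqrt{D(x,t)}$. It is a normal projective
variety, and is geometrically integral by Lemma~\ref{lem:D}. We write
$W^\circ$ for its smooth locus, and $U \subset W^\circ$ for the dense
open subset on which $X_x$ is smooth, $t \neq \infty$ and
$f(t) D(x,t) \neq 0$.

For a form $q$ of odd dimension let $c(q)$ be the Brauer class of its
even Clifford algebra. It is unchanged by scaling $q$. Over a
non-archimedean local field it vanishes if and only if $q$ has maximal
Witt index. We put
\[ \alpha = c(Q_t) \in \Br k(t). \]

\begin{Lemma}
\label{lem:brauer}
\begin{enumerate}
\item The pull back of $\alpha$ to $k(W)$ belongs to $\Br W^\circ$.
\item Let $\ell$ be a line on $X$, and suppose that $Q_t$ and
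  $S_t|\ell$ are non-degenerate. Then $\alpha = \beta + \gamma$, where
  $\beta = c(Q_t|V_\ell)$, and $\gamma$ is the class of the conic
  $z^2 = D(x,t)$ with $x \in \ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
  (i) The class $\alpha$ is unramified on $\PP^1$ away from the roots
  of $f$. Since
  $Q_t \isom \langle (t-\theta) G(e) \rangle \perp (Q_t|e^\perp)$, its
  residue at $\theta$ is $\eps$. By~\eqref{eqn:Dtheta}, $\eps$ is a
  square in the function field of every prime divisor on $W$ above
  $\theta$. We are done by purity for the Brauer group.

  (ii) Suppose that $q_1$ and $q_2$ have odd dimension and that
  $q_1 \perp q_2$ has trivial signed discriminant. Then its Clifford
  invariant is $c(q_1) + c(q_2)$; see \cite[Chapter~V, \S3]{Lam}. We
  apply this to both sides of
  \[ Q_t \perp \langle -f(t) \rangle \isom
     \big( (S_t|\ell) \perp \langle -f(t) \rangle \big)
     \perp \big( 2\HH \perp (Q_t|V_\ell) \big). \qedhere \]
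\end{proof}

\subsection{Split linear spaces over local fields}
\label{sec:local}

We now take $n = 3r+6$ with $r \geqslant 1$.

\begin{Definition}
  An $r$-plane $\Pi$ on $X$, defined over a field $K$, is {\em split}
  if it contains an $(r-1)$-plane $\Pi_0$, defined over $K$, such that
  $\dim V_{\Pi_0} = 6$ and some member of the pencil on $V_{\Pi_0}$ is
  hyperbolic over $K$.
\end{Definition}

Over a local field this is an open condition on $\Pi$, $\Pi_0$ and the
member of the pencil. In particular we may always take this member to
be $Q_t$ with $f(t) \neq 0$.

\begin{Proposition}
\label{prop:local}
Suppose that $X$ contains an $r$-plane over a local field $K$. Then it
contains a split $r$-plane over an extension of odd degree in each of
the following cases.
\begin{enumerate}
\item $K$ is archimedean.
\item Every non-degenerate member of the pencil over $K$ has Witt
  index at least $r+3$. This always holds if $K$ is non-archimedean
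  and $r \geqslant 3$.
\item $X$ contains an $(r+1)$-plane over $K$.
\item $r=1$, and $f$ has a root $\theta$ of odd degree over $K$ for
  which $Q_\theta|e^\perp$ is hyperbolic over $K(\theta)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
  Let $\Pi_0 \subset \Pi$ be a general $(r-1)$-plane in a general
  $r$-plane over $K$. By repeated use of Lemma~\ref{lem:D}, the spaces
  $V_{\Pi_0}$ and $V_\Pi$ have dimensions $6$ and $3$, and the pencils
  on them have square-free discriminant.

  (i) Only $K = \R$ needs an argument. As we move in the pencil on
  $V_{\Pi_0}$ from a form to its negative, the signature is even,
  changes in steps of $2$, and changes sign. So it takes the value
  $0$.

  (ii) For general $y \in V_\Pi$ put $t = H(y)/G(y)$. Then $Q_t$ is
  non-degenerate, and $Q_t|V_\Pi \isom \HH \perp \langle a \rangle$
  for some $a \neq 0$. By Lemma~\ref{lem:residual},
  \[ Q_t \isom (r+2) \HH \perp (S_t|\Pi) \perp \langle a \rangle. \]
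  Our hypothesis shows that $S_t(x) = -a$ for some $x \in \Pi$. Let
  $\Pi_1$ be the orthogonal complement of $x$ in $\Pi$ for the form
  $S_t$. Applying Lemma~\ref{lem:residual} to $\Pi_1$ and cancelling,
  we get $Q_t|V_{\Pi_1} \isom 2\HH \perp \langle -a,a \rangle$. So
  $\Pi$ is split. Over a non-archimedean local field the Witt index is
  at least $(n-4)/2$, and this exceeds $r+2$ when $r \geqslant 3$.

  (iii) If $r \geqslant 2$ then we replace $X$ by $X_x$, where $x$ is
  a general point on a general $(r+1)$-plane, and use induction. So
  let $r=1$. Since $f$ has odd degree we may assume it has a root
  $\theta \in K$. By Lemma~\ref{lem:meet} there is a plane $\Lambda$
  over $K$ containing a point $x \in X'(K)$ with $X_x$ smooth. Then
  $D(x,t)$ has a simple root at $\theta$, and so is a non-zero square
  for some $t \in K$. The form $Q_t|V_x$ has trivial signed
  discriminant and vanishes on the $2$-dimensional space
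  $\Lambda/\langle x \rangle$. It is therefore hyperbolic, and any
  line in $\Lambda$ through $x$ is split.

  (iv) We work over $K(\theta)$, and choose $x \notin X'$ on a line.
  Since $\eps$ is a square, both conditions on the right
  of~\eqref{eqn:hyp} hold for all $t \neq \theta$ close to $\theta$.
\end{proof}

At almost all places we need a statement that is uniform in a point of
$X$.

\begin{Lemma}
\label{lem:LW}
Let $n=9$ and let $k$ be a number field. There is a finite set of
places $S_0$, containing the infinite places, with the following
property. If $v \notin S_0$ and $K/k_v$ is finite, then every
$x_0 \in X(K)$ lies on a split line over $K$.
\end{Lemma}

\begin{proof}
  Let $Y \to X$ be the morphism whose fibre over $x_0$ parametrises
  the tuples $(\ell,x,t,z)$, where $\ell$ is a smooth point of
  $X_{x_0}$, $x \in \ell$, $f(t) \neq 0$ and $z^2 = D(x,t) \neq 0$.
  Here $(x,z)$ is taken up to scaling. This morphism is smooth, and by
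  Lemma~\ref{lem:integral} all its fibres are geometrically integral.
  These properties spread out over the $S_0$-integers for some $S_0$,
  which we take to contain the primes dividing $2$, and large enough
  that $G$ and $H$ are integral and $G$ is unimodular. After enlarging
  $S_0$, the Lang-Weil estimates and Hensel's lemma show that every
  $x_0 \in X(K)$ lifts to an integral point of $Y$. At such a point
  $Q_t$ is unimodular, and so has Witt index $4$. Now
  use~\eqref{eqn:hyp}.
\end{proof}

\section{Closed points of odd degree}
\label{sec:odd}

In this section $W$ is any normal, projective, geometrically integral
variety of dimension at least $2$ over a number field $k$, with smooth
locus $W^\circ$. We suppose given, for each place $v$ and each finite
extension $K/k_v$, an open subset of $W^\circ(K)$ whose elements we
call {\em good}. We require that $k_v$-embeddings of fields take good
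points to good points. A closed point of $W$ over $k_v$ is good if it
is good over its residue field. A closed point of $W$ over $k$ is {\em
good at $v$} if it splits over $k_v$ into good closed points.

Section~\ref{sec:curves} explains when a divisor on a curve can be
moved to a good closed point without changing the parity of its
degree. In Section~\ref{sec:cancel} we show how to construct such a
divisor containing a point that is not good.

\subsection{Moving divisors on curves}
\label{sec:curves}

Curves in this section are smooth, projective and geometrically
connected, and are contained in $W^\circ$. For a curve $\Gamma$ over
$k_v$ let $P(\Gamma) \subset \Pic \Gamma$ be the subgroup generated by
the good closed points. We give $\Pic \Gamma$ the topology coming from
the $k_v$-points of the Picard scheme. A {\em good divisor} is a sum
of distinct good closed points. The next lemma adapts the compactness
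argument in~\cite{MB}.

\begin{Lemma}
\label{lem:MB}
Suppose that $\Gamma$ has a good closed point.
\begin{enumerate}
\item The subgroup $P(\Gamma)$ is open, and hence closed.
\item Let $c \in P(\Gamma)$, and let $h \in \Pic \Gamma$ have positive
  degree. Then $c+mh$ is the class of a good divisor for all
  sufficiently divisible $m>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
  Let $g$ be the genus, and let $\Omega$ be the set of classes of good
  divisors of degree greater than $2g$. It is non-empty since a good
  point can be perturbed. Good divisors form an open subset of
  $(\Sym^d \Gamma)(k_v)$, and $\Sym^d \Gamma \to \Pic^d \Gamma$ is
  smooth for $d>2g$. So $\Omega$ is open, and this proves~(i).

  A good divisor of degree greater than $2g$ can be moved slightly in
  its linear system so as to avoid any finite set. So $\Omega$ is
  stable under adding good points. In particular
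  $\Omega + \Omega \subset \Omega$, and we can write $c=a-b$ with
  $a,b \in \Omega$. Let $\delta = (\deg b) h - (\deg h) b$. The group
  of $k_v$-points on the Jacobian is compact, so there exists
  $N \geqslant 2$ with $b + N \delta \in \Omega$. Putting
  $m_0 = N \deg b$ we find
  \[ m_0 h - b = (b + N \delta) + (N \deg h - 2) b \in \Omega. \]
  Therefore $m_0 h \in \Omega$ and $c + m_0 h \in \Omega$. So
  $c + mh \in \Omega$ whenever $m$ is a positive multiple of $m_0$.
\end{proof}

\begin{Proposition}
\label{prop:move}
Let $Z$ be a divisor of odd degree on a curve $\Gamma$ over $k$, and
let $S$ be a finite set of places. Suppose that for each $v \in S$ the
curve $\Gamma_{k_v}$ has a good closed point, and
$[Z] \in P(\Gamma_{k_v})$. Then $\Gamma$ has a closed point of odd
degree that is good at every $v \in S$. Its residue field may be
chosen linearly disjoint from any given finite extension of $k$.
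\end{Proposition}

\begin{proof}
  Let $h$ be a divisor on $\Gamma$ of positive even degree. By
  Lemma~\ref{lem:MB} we can choose $m$ so that $Z+mh$ is very ample,
  and is linearly equivalent to a good divisor over $k_v$ for each
  $v \in S$. The universal divisor over the projective space $|Z+mh|$
  is geometrically integral. We apply Hilbert's irreducibility
  theorem, approximating these good divisors.
\end{proof}

\subsection{Cancelling a bad point}
\label{sec:cancel}

\begin{Proposition}
\label{prop:cancel}
Let $w_0 \in W^\circ(k)$, and let $S$ be a non-empty finite set of
places. Let $w_1, w_2, \ldots$ be closed points of $W^\circ$, all of
the same degree $M>1$. Suppose that
\begin{enumerate}
\item $w_0, w_1, w_2, \ldots$ are good at every $v \notin S$;
\item for each $v \in S$ the point $w_0$ is good over some quadratic
  extension of $k_v$;
\item for each $v \in S$ the $w_j$ converge in $(\Sym^M W)(k_v)$ to
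  $w_0 + B_v$, where $B_v$ is a sum of distinct good closed points
  other than $w_0$.
\end{enumerate}
Then for some $j \geqslant 1$ there is a curve $\Gamma$ over $k$,
passing through $w_0$ and $w_j$, such that for every place $v$ the
curve $\Gamma_{k_v}$ has a good closed point and
$[w_0 + w_j] \in P(\Gamma_{k_v})$.
\end{Proposition}

\begin{proof}
  Let $Z_j$ be the reduced scheme $w_0 \cup w_j$. For $v \in S$ and
  $j$ large, exactly one component $w_j'$ of $w_j$ over $k_v$ is close
  to $w_0$. It has degree $1$, and differs from $w_0$ since $M>1$. By
  compactness we may pass to a subsequence so that, for each
  $v \in S$, the pair $\{w_0,w_j'\}$ converges in the Hilbert scheme
  to a subscheme of length $2$ supported at $w_0$. Then $Z_j$
  converges to a curvilinear subscheme $Z_v$ of $W^\circ$ over $k_v$.

  Fix a projective embedding of $W$. The singular locus of $W$ has
  codimension at least $2$. So by Bertini's theorem~\cite{KA}, for $e$
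  large, each $Z_v$ lies on a curve $\Gamma_v \subset W^\circ$ cut out
  transversally on $W$ by $\dim W - 1$ forms of degree $e$. As a
  divisor on this curve, $Z_v = 2 w_0 + B_v$. By~(ii) the divisor
  $2w_0$ is a limit of good closed points of degree $2$ on $\Gamma_v$.
  Hence $[Z_v] \in P(\Gamma_v)$ by Lemma~\ref{lem:MB}(i). We apply
  Lemma~\ref{lem:MB}(ii) with $h$ the hyperplane class, and with
  $c = -[Z_v]$ and $c=0$. This gives forms $A_v$ and $A_v'$ of the same
  large degree, cutting out on $\Gamma_v$ the divisors
  \[ Z_v + C_v \quad \text{ and } \quad C_v', \]
  where $C_v$ and $C_v'$ are good divisors and $C_v$ is disjoint from
  $Z_v$.

  A scheme of length $M+1$ imposes independent conditions on forms of
  any degree at least $M$. So in each such degree the space of forms
  vanishing on $Z_j$ converges $v$-adically to the space of forms
  vanishing on $Z_v$. By weak approximation, for $j$ large, we can
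  find forms of degree $e$ over $k$ that vanish on $Z_j$ and are as
  close as we wish to the equations of $\Gamma_v$ for all $v \in S$.
  They cut out a curve $\Gamma \subset W^\circ$ containing $Z_j$.

  Let $v \in S$, and choose a form over $k_v$ that vanishes on $Z_j$
  and is close to $A_v$. By the implicit function theorem its divisor
  on $\Gamma_{k_v}$ contains a good divisor $C$ close to $C_v$.
  Comparing degrees shows that this divisor is $Z_j + C$. In the same
  way $A_v'$ cuts out a good divisor $C'$. Therefore
  $[Z_j] = [C'] - [C] \in P(\Gamma_{k_v})$. For $v \notin S$ the
  divisor $Z_j$ is itself good.
\end{proof}

\section{The local-global principle}
\label{sec:main}

We can now state our main result. We prove it for lines in
Sections~\ref{sec:start}--\ref{sec:finish}, and deduce the general
case in Section~\ref{sec:higher}.

\begin{Theorem}
\label{thm:main}
Let $r \geqslant 1$, and let $X \subset \PP^{3r+5}$ be a smooth
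intersection of two quadrics over a number field $k$. If $r=1$, assume
that $f$ is irreducible. Suppose that, for every place $v$, $X$
contains a split $r$-plane over an extension of $k_v$ of odd degree.
Then $X$ contains a split $r$-plane over an extension of $k$ of odd
degree. In particular $X$ contains an $r$-plane over $k$.
\end{Theorem}

\begin{Remark}
\label{rem:basechange}
The last sentence follows from Theorem~\ref{thm:known}(i). In proving
the rest we may replace $k$ by any extension of odd degree that is
linearly disjoint from the splitting field of $f$. We may therefore
assume, at any given finite set of places, that the split $r$-planes
are defined over the completions themselves. Indeed the local
extensions at the finite places may be enlarged to have a common odd
degree, and are then completions of a single extension of $k$ of that
degree. Linear disjointness holds if we also make this extension
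totally ramified at a further place that is unramified in the
splitting field.
\end{Remark}

\subsection{A first point of odd degree}
\label{sec:start}

Until the end of Section~\ref{sec:finish} we take $r=1$, and use the
notation of Section~\ref{sec:nine}. Let $S_0$ be as in
Lemma~\ref{lem:LW}. When we extend $k$ we replace $S_0$ by the set of
places above it. By Remark~\ref{rem:basechange} we may assume that $X$
contains a split line over $k_v$ for all $v \in S_0$.

\begin{Lemma}
\label{lem:start}
After replacing $k$ by an extension of odd degree over which $f$ stays
irreducible, there is a point $w_0 = (x_0,t_0,z_0) \in U(k)$ such that
$x_0$ lies on a split line over every completion of $k$.
\end{Lemma}

\begin{proof}
  For a local field $K$ let $A(K)$ be the set of $x \in X(K)$ that lie
  on a split line over $K$ and have $X_x$ smooth. This set is open,
  since the smoothness of $X_x$ allows the line to be deformed with
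  $x$.

  Let $k' = k(\theta)$. The hyperplane section $X'$ meets every line,
  and so has points over every completion of $k'$. By
  Lemma~\ref{lem:meet} it has a point in $A(k'_w)$ for each place $w$
  above $S_0$. Theorem~\ref{thm:known}(ii) gives $x_1 \in X'(k')$
  belonging to all these sets. Since $X_{x_1}$ is smooth, $D(x_1,t)$
  has a simple root at $\theta$. So $p = (x_1,\theta,0)$ is a closed
  point of $W^\circ$ of degree $9$.

  By Bertini's theorem there is a curve $\Gamma \subset W^\circ$ over
  $k$ that passes through $p$ and meets $U$. For this proof only, call
  $(x,t,z) \in U(K)$ good if $x \in A(K)$. For $v \in S_0$ each
  component of $p$ over $k_v$ is a limit of good closed points of
  $\Gamma_{k_v}$. So $[p] \in P(\Gamma_{k_v})$ by Lemma~\ref{lem:MB}.
  Proposition~\ref{prop:move} now gives a closed point $w_0$ of $U$ of
  odd degree that is good at $S_0$, with residue field linearly
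  disjoint from the splitting field of $f$. We replace $k$ by this
  residue field. The places outside $S_0$ are covered by
  Lemma~\ref{lem:LW}.
\end{proof}

From now on a point $(x,t,z) \in U(K)$ is {\em good} if
\begin{equation}
\label{eqn:good}
X_x(K) \neq \emptyset \quad \text{ and } \quad
Q_t \text{ has Witt index $4$ over $K$.}
\end{equation}
These are open conditions. The point $w_0$ satisfies the first at
every place. Let $S$ be the finite set of places where it fails the
second. Then $\alpha(t_0)$ is trivial outside $S$, and so by
reciprocity
\begin{equation}
\label{eqn:recip}
\sum_{v \in S} \inv_v \alpha(t_0) = 0.
\end{equation}
We also note that if $K$ is any finite extension of a completion of
$k$, then $w_0$ is good over every quadratic extension of $K$.

\subsection{Points of even degree on a conic bundle}
\label{sec:even}

\begin{Proposition}
\label{prop:even}
If $S \neq \emptyset$ then there are closed points $w_1, w_2, \ldots$
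of $U$, all of the same even degree, satisfying the hypotheses of
Proposition~\ref{prop:cancel}.
\end{Proposition}

\begin{proof}
  We first choose a line through $x_0$. A general plane in
  $\PP(V_{x_0})$ meets the smooth threefold $X_{x_0}$ in four points.
  This defines a cover of degree $4$ of the Grassmannian of planes,
  whose total space is a Grassmann bundle over $X_{x_0}$. A point of
  $X_{x_0}$ is a line $\ell$ on $X$, and determines the cubic
  $\det(Q_t|V_\ell)$. By Lemma~\ref{lem:D} applied to $X_{x_0}$,
  adjoining a root of this cubic gives a geometrically integral cover
  of degree $12$. For each $v \in S$ choose a plane over $k_v$ meeting
  $X_{x_0}$ transversally, with a split line among the points of
  intersection. Applying Hilbert's irreducibility theorem near these
  planes, we obtain a quartic extension $L/k$ and a line $\ell$
  through $x_0$, defined over $L$, such that
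  \begin{itemize}
  \item $f$ is irreducible over $L$, and $\det(Q_t|V_\ell)$ is a
    constant times a monic irreducible cubic $\phi \in L[t]$;
  \item for each $v \in S$ there is a place $\tilde{v}$ of $L$ with
    $L_{\tilde v} = k_v$ at which $\ell$ is split.
  \end{itemize}

  Let $\Sigma$ be the conic bundle over $L$ given by $z^2 = D(x,t)$
  with $x \in \ell$ and $f(t) \phi(t) \neq 0$. By
  Lemma~\ref{lem:residual}(i) its fibres are smooth. It contains
  $w_0$, and so its general point lies in $U$. Every such point
  satisfies the first condition in~\eqref{eqn:good}, because
  $x \in \ell$. By Lemma~\ref{lem:brauer}(ii) the class of the fibre
  over $t$ is $\gamma = \alpha - \beta$.

  Let $L'/L$ be a finite Galois extension such that $\alpha$ and
  $\beta$ vanish in $\Br L'(t)$. Let $T$ be a finite set of places of
  $L$ containing the infinite places and those above $S$. We take $T$
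  large enough for Theorem~\ref{thm:device} to apply to $f$ and
  $\phi$, and for $\alpha$ and $\beta$ to extend to
  $\mathcal{O}_T[t,1/f]$ and $\mathcal{O}_T[t,1/\phi]$ respectively.
  Put $d=14$. For each $u \in T$ we choose an effective zero-cycle of
  degree $d$ on $\Sigma \cap U$ over $L_u$, as follows.
  \begin{itemize}
  \item If $u = \tilde{v}$ for some $v \in S$, we take the point
    $w_0$, one good point of degree $1$, and six good points of degree
    $2$.
  \item At any other real or finite place we take seven good points of
    degree $2$.
  \item At a complex place we take any fourteen points.
  \end{itemize}
  The good point of degree $1$ exists by~\eqref{eqn:hyp}, since $\ell$
  is split at $\tilde{v}$. The good points of degree $2$ can be found
  near $w_0$. All points except $w_0$ may be perturbed. So we may
  assume that the $t$-coordinates of each cycle are the roots of a
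  separable polynomial $R_u$. We may also assume, for each $v \in S$,
  that the cycles for $u \mid v$ together push forward to a reduced
  zero-cycle $w_0 + B_v$ of degree $4d$ over $k_v$.

  Let $F = L(\tau)$ be given by Theorem~\ref{thm:device}, with $R$
  very close to the $R_u$. The class $\alpha(\tau) \in \Br F$ is
  trivial at all places not above $T$, with at most one exception. Its
  invariants above $T$ are the values of $\alpha$ at the chosen
  points. These vanish except at $w_0$, and so they sum to zero
  by~\eqref{eqn:recip}. By reciprocity $\alpha(\tau)$ is trivial at
  the exceptional place too. The chosen points lie on $\Sigma$, so
  $\beta$ and $\alpha$ agree at each of them. The same argument
  therefore shows that $\beta(\tau)$ is trivial at all places not
  above $T$.

  It follows that $\gamma(\tau)$ is everywhere locally trivial. The
  fibre of $\Sigma$ over $\tau$ is thus a conic with an $F$-point. By
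  weak approximation it has an $F$-point $w$ close to the chosen
  points at all places above $T$. At every other place $w$ is good,
  since $\alpha(\tau)$ vanishes there. For $v \in S$ the conjugates of
  $w$ over $k$ are close to those of the reduced cycle $w_0 + B_v$. In
  particular they are distinct, so $w$ is a closed point of $U$ of
  degree $4d$ over $k$. It is good at all $v \notin S$. Repeating the
  construction with better and better approximations gives the
  sequence $w_j$.
\end{proof}

\subsection{Completion of the proof for lines}
\label{sec:finish}

We claim that $U$ has a closed point of odd degree that is good at
every place. If $S$ is empty then $w_0$ is such a point. Otherwise
Propositions~\ref{prop:cancel} and~\ref{prop:even} give a curve
$\Gamma \subset W^\circ$ and a divisor $Z = w_0 + w_j$ of odd degree
on $\Gamma$, satisfying the hypotheses of Proposition~\ref{prop:move}
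at every place.

By Lemma~\ref{lem:brauer}(i) the class $\alpha$ restricts to an
element of $\Br \Gamma$. Since $\Gamma$ is projective, there is a
finite set of places $S' \supset S_0$ such that $\alpha$ vanishes on
$\Gamma(K)$ for all finite extensions $K/k_v$ with $v \notin S'$. We
apply Proposition~\ref{prop:move} with this set $S'$. The resulting
closed point $(x,t,z)$ is good at $S'$, and so lies in $U$. It is good
at the remaining places by the vanishing of $\alpha$ and
Lemma~\ref{lem:LW}. This proves the claim.

Let $E$ be the residue field of this point. By the Hasse-Minkowski
theorem $Q_t$ has Witt index $4$ over $E$, and so $Q_t|V_x$ is
hyperbolic by~\eqref{eqn:hyp}. The threefold $X_x$ is smooth and
everywhere locally soluble. By Theorem~\ref{thm:known}(iii) it has an
$E$-point. This is a split line on $X$ over $E$, and $[E:k]$ is odd.
Theorem~\ref{thm:main} is now proved for $r=1$. \qed

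\subsection{Planes and larger linear spaces}
\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r \geqslant 2$]
  We use induction on $r$. It suffices to find $x \in X(k)$ such that
  $X_x \subset \PP^{3r+2}$ is smooth, has irreducible discriminant,
  and satisfies the local hypothesis of the theorem for $r-1$. Indeed
  a split $(r-1)$-plane on $X_x$ gives a split $r$-plane on $X$.

  Since $3r+6 \geqslant 2(r+2)+4$, the variety $F_{r+2}(X)$ is smooth
  and geometrically irreducible. So for all $v$ outside a finite set
  $S_1$ there is an $(r+2)$-plane $\Lambda$ on $X$ over $k_v$. For any
  $x \in X(k_v)$ the image of $\Lambda \cap T_x$ in $V_x$ has
  dimension at least $r+1$. Thus $X_x$ contains an $r$-plane, and if
  $X_x$ is smooth then Proposition~\ref{prop:local}(iii) applies to
  it.

  By Remark~\ref{rem:basechange} we may assume that for each
  $v \in S_1$ there is a split $r$-plane $\Pi$ over $k_v$. Let $\Pi_0$
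  be as in the definition, and pick $x_v \in \Pi_0$. The variety of
  flags $(x,\Pi_0,\Pi)$ is smooth and geometrically irreducible, and
  it dominates $X$. After perturbing our flag, the projection to $X$
  is smooth there. Then $X_x$ contains a split $(r-1)$-plane for all
  $x \in X(k_v)$ close to $x_v$. By Theorem~\ref{thm:known}(ii),
  Lemma~\ref{lem:D} and Hilbert's irreducibility theorem, we can find
  $x \in X(k)$ close to all the $x_v$ with $D(x,-)$ irreducible.
\end{proof}

Combining the theorem with Proposition~\ref{prop:local} gives the
following.

\begin{Corollary}
\label{cor:main}
Let $X \subset \PP^{3r+5}$ be a smooth intersection of two quadrics
over a number field $k$, containing an $r$-plane over every
completion. Then $X$ contains an $r$-plane over $k$ in each of the
following cases.
\begin{enumerate}
\item $r=1$, $f$ is irreducible, and at each finite place one of the
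  conditions {\rm (ii)--(iv)} in Proposition~\ref{prop:local} holds.
  For example it is enough that $X$ contains a plane at each finite
  place.
\item $r=2$, and at each finite place $v$ either $X$ contains a
  $3$-plane over $k_v$, or no non-degenerate member of the pencil over
  $k_v$ has both square discriminant and non-trivial Clifford
  invariant.
\item $r \geqslant 3$.
\end{enumerate}
\end{Corollary}

\begin{Example}
  Let $X \subset \PP^{11}$, and let $C$ be the genus $5$ curve
  $y^2 = \det Q_t$. The Clifford algebra of $Q_t$ defines an element
  of $\Br k(C)$ of period dividing $2$. Suppose that $X$ contains a
  $4$-plane over every completion of $k$, so that this element is
  everywhere locally trivial. By Corollary~\ref{cor:main}(ii), $X$
  contains a plane over $k$. Over $k(C)$ the form $Q_t$ is therefore
  Witt equivalent to a $6$-dimensional form of trivial signed
  discriminant, and so its Clifford algebra has index dividing $4$.
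\end{Example}

\begin{Remark}
  The extra local conditions in parts (i) and (ii) of the corollary
  hold at all but finitely many places, since $F_{r+1}(X)$ is smooth
  and geometrically irreducible. To remove them it would suffice to
  show, for $r=1,2$, that an $r$-plane over a $p$-adic field always
  gives rise to a split $r$-plane over an extension of odd degree. We
  have neither a proof of this nor a counterexample. The
  irreducibility of $f$ is needed in the proof of
  Proposition~\ref{prop:even}, where it leaves only one exceptional
  place to be dealt with by reciprocity.
\end{Remark}

\end{document}
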